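\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\JU}{\mathsf{U}}
\newcommand{\JR}{\mathsf{R}}

\title{The restricted Burnside problem for Bruck loops of prime exponent}
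\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bruck loop is a Bol loop in which inversion is an automorphism. By means of associated Lie and Jordan operations, we show that for every odd prime $p$ and every $m$ there are only finitely many finite $m$-generated Bruck loops of exponent $p$. The same conclusion follows for commutative automorphic loops and for involutory quandles satisfying the $p$th Burnside relation.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Kostrikin \cite{Ko} bounds the order of a finite group of prime exponent $p$ in terms of $p$ and the number of generators. This is the prime case of the restricted Burnside problem, whose solution was completed by Zelmanov \cite{Z3}. The problem makes sense in every variety of power-associative loops, and the answer depends on the variety.

For Moufang loops of prime exponent the answer is positive, by Grishkov \cite{Gr} and Nagy \cite{Na}. Grishkov, Sabinina and Zelmanov \cite{GSZ} extended this to exponent $p^n$ with $p>3$.

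Bruck loops are the other classical variety whose finite $p$-loops, $p$ odd, are centrally nilpotent \cite{Gl}, but here much less is known. Bruck loops of exponent $3$ are commutative Moufang loops, and so they are locally finite \cite{Bruck}. Plaumann and Sabinina \cite{PS} solved the problem for the Bruck loops related to a subclass of Moufang loops. To our knowledge, it has remained open for every prime $p\ge5$. We prove:

\begin{theorem}\label{Th:Main}
Let $p$ be an odd prime and $m$ a positive integer. The order of a finite $m$-generated Bruck loop of exponent $p$ is bounded in terms of $m$ and $p$.
\end{theorem}

This settles the problem for all prime exponents, since the answer for $p=2$ is negative \cite{Na}. Finiteness has to be assumed: for large $p$, Foguel and Kinyon \cite{FK} constructed infinite finitely generated Bruck loops of exponent $p$. We do not settle the case of composite odd exponent.

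\subsection{Background}

A \emph{loop} is a set $Q$ with a multiplication that has a neutral element and bijective left and right translations. We write $L_x$ for the left translation by $x$. A (left) \emph{Bruck loop} is a loop satisfying
\[
(x\cdot yx)z=x(y\cdot xz)\qquad\text{and}\qquad (xy)^{-1}=x^{-1}y^{-1}.
\]
Such a loop is power-associative, and it satisfies
\begin{equation}\label{Eq:Bruck}
L_x^n=L_{x^n},\qquad L_{xy}^2=L_xL_y^2L_x.
\end{equation}
It has \emph{exponent} $p$ if $x^p=1$ for all $x$.

An element $g$ of a group is \emph{inverted} by an automorphism $\sigma$ if $g^\sigma=g^{-1}$. Let $Q$ be a finite Bruck loop of odd prime exponent $p$. By Glauberman \cite{Gl} (see also \cite{FKP}), $G=\langle L_x\mid x\in Q\rangle$ is a $p$-group, and it has an automorphism $\sigma$ with $\sigma^2=1$ whose inverted elements are precisely the translations $L_x$.

\subsection{Summary}

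Theorem \ref{Th:Main} will be deduced from a statement about groups.

\begin{theorem}\label{Th:Groups}
Let $p\ge5$ be a prime, $G$ a finite $p$-group, and $\sigma$ an automorphism of $G$ with $\sigma^2=1$. Suppose that $G$ is generated by $m$ inverted elements, and that $g^p=1$ for every inverted element $g$. Then $|G|$ is bounded in terms of $m$ and $p$.
\end{theorem}

Nothing is assumed about the fixed points of $\sigma$. Earlier bounds in this setting, such as those of Rodrigues and Shumyatsky \cite{RS}, restrict the class or the rank of $C_G(\sigma)$. Without such a restriction we have neither an identity on the whole Lie algebra of $G$ nor a nil condition on its even part, so Zelmanov's theorems do not apply.

Part of our argument resembles the method of associated operations, as used by Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y \cite{JKV}. They prove that commutative automorphic $p$-loops are nilpotent by passing to a second operation, for which nilpotency is known, and carrying the conclusion back. Their second operation is a Bruck loop. We begin with the Bruck loop and pass to the Lie algebra of $G$, where each element $z$ has an associated operation $(u,v)\mapsto[[u,z],v]$. On suitable sections this is either a Jordan product or a Lie bracket, and in the second case it satisfies the Engel identity required by Kostrikin's theorem.

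After the preliminaries in \S\ref{Sc:Prelim}, we derive two identities for the odd part of the Lie algebra in \S\ref{Sc:Lie}. The associated operations are used in \S\ref{Sc:Sandwich} to produce sandwiches, and in \S\ref{Sc:Critical} to control the subalgebras of a minimal counterexample. Our sandwiches need not span an ideal, so the classical argument stops at this point. In \S\ref{Sc:Proofs} we instead degenerate the counterexample to an algebra in which sandwiches span a subspace of finite codimension. Consequences are given in \S\ref{Sc:Cons} and open problems in \S\ref{Sc:Problems}.

\section{Preliminaries}\label{Sc:Prelim}

Unless stated otherwise, $p=2r+1\ge5$ is a prime and algebras are over the algebraic closure $\F$ of $GF(p)$. \emph{If a lower case letter denotes an element of a Lie algebra, the corresponding capital denotes its adjoint operator}, so $Xy=[x,y]$. An element $c$ is a \emph{Jordan element} if $C^3=0$, and a \emph{sandwich} if $C^2=0$. A sandwich satisfies $CYC=0$ for all $y$.

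\begin{proposition}\label{Pr:Kostrikin}
Let $\cL$ be a Lie algebra.
\begin{enumerate}
\item[(i)] \cite[Ch.~2]{Ko} If $X^n=0$ and $4\le n\le p-1$, then $\ad(X^{n-1}y)^{n-1}=0$ for all $y$.
\item[(ii)] \cite{Ko} If $X^{p-1}=0$ for all $x\in\cL$, then $\cL$ is locally nilpotent, and it contains a nonzero sandwich unless $\cL=0$.
\item[(iii)] \cite{KZ} The sandwiches of $\cL$ span a locally nilpotent subalgebra $\Sigma(\cL)$.
\end{enumerate}
\end{proposition}

Let $c$ be a Jordan element. Since $p\ge5$, the maps $e^{\lambda C}$, $\lambda\in\F$, are automorphisms. Comparing coefficients in $\ad(e^{\lambda C}y)^n=e^{\lambda C}Y^ne^{-\lambda C}$, we get
\begin{gather}
\ad(C^2y)^2=C^2Y^2C^2,\qquad \ad(C^2y)^3=0,\label{Eq:Top}\\
\ad(Cy)^4=\tfrac14C^2Y^4C^2\quad\text{if }C^2y=0.\label{Eq:Fourth}
\end{gather}

In a Jordan algebra, $\JR_a$ denotes multiplication by $a$, and $\JU_a=2\JR_a^2-\JR_{a^2}$. The algebra is \emph{nondegenerate} if $\JU_a=0$ implies $a=0$.

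\begin{proposition}\cite{FGG}\label{Pr:Jordan}
If $c$ is a Jordan element of $\cL$, then $J(\cL,c)=\cL/\ker C^2$ is a Jordan algebra under $a\circ b=\frac12[[a,c],b]$, and $\JU_a$ is induced by $\frac14A^2C^2$.
\end{proposition}

By \eqref{Eq:Top}, $\JU_a=0$ if and only if $C^2a$ is a sandwich. The next result is needed only for $p=5$.

\begin{proposition}\cite{Z1,Z2}\label{Pr:Zelmanov}
A nondegenerate Jordan algebra satisfying a polynomial identity is a subdirect product of central orders in central simple algebras, each of which is finite-dimensional or is the algebra of a nondegenerate symmetric bilinear form.
\end{proposition}

We also need two well known facts.

\begin{lemma}\label{Lm:Nil}
A nonzero Jordan algebra that is nil of bounded index contains $a\ne0$ with $\JU_a=0$.
\end{lemma}

\begin{proof}
Let $n\ge2$ be minimal such that $x^n=0$ identically. Linearization gives $\sum_{i+j=n-1}\{x^i,b,x^j\}=0$, where $\{x,b,x\}=\JU_xb$. By Macdonald's theorem, $2x^k\circ\{x^i,b,x^j\}=\{x^{i+k},b,x^j\}+\{x^i,b,x^{j+k}\}$. Multiplying the sum by $x^{n-1}$ therefore leaves $\JU_{x^{n-1}}b=0$.
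\end{proof}

\begin{lemma}\label{Lm:Filtration}
Let $\cL^{(0)}$ be a subalgebra of $\cL$, and $\cL^{(1)}$ an ideal of $\cL^{(0)}$ with $[\cL^{(1)},\cL]\subseteq\cL^{(0)}$. Put $\cL^{(j)}=\cL$ for $j<0$, and $\cL^{(j+1)}=\{a\in\cL^{(j)}\mid[a,\cL]\subseteq\cL^{(j)}\}$ for $j\ge1$. Then $[\cL^{(i)},\cL^{(j)}]\subseteq\cL^{(i+j)}$ for all integers $i$, $j$.
\end{lemma}

\begin{proof}
This is clear unless $i,j\ge0$ and $i+j\ge2$. In that case, induction on $i+j$ and the Jacobi identity show that both $[\cL^{(i)},\cL^{(j)}]$ and its bracket with $\cL$ lie in $\cL^{(i+j-1)}$.
\end{proof}

\begin{lemma}\label{Lm:Majority}
If more than half of the factors of a Lie monomial are sandwiches of $\cL$, then the monomial lies in $\Sigma=\Sigma(\cL)$.
\end{lemma}

\begin{proof}
Let $c$ be a sandwich and $x=[c,y]$. Then $X^2=-CY^2C$ and $X^3=0$. The automorphisms $e^{\lambda X}$ preserve $\Sigma$, so $x$ normalizes $\Sigma$. Now apply Lemma \ref{Lm:Filtration} with $\cL^{(1)}=\Sigma$ and with $\cL^{(0)}$ its normalizer.
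\end{proof}

Finally, let $f$ be a Lie polynomial whose variables range over given subspaces. As $\F$ is infinite, the span of the values of $f$ is invariant under every derivation preserving these subspaces. If the subspaces are graded for some $\mathbb Z$-grading of the algebra, then so is the span.

\section{The associated Lie algebra}\label{Sc:Lie}

We adapt the standard construction of multilinear relators for Burnside groups \cite{VL}. In the free group on $x_1,\dots,x_n$, let $k=x_1\cdots x_nx_n\cdots x_1$. Let $\delta_i$ be the endomorphism that kills $x_i$ and fixes the other generators. Put
\[
\rho_0=k^p,\qquad \rho_i=\rho_{i-1}\,\delta_i(\rho_{i-1})^{-1}\quad(1\le i\le n).
\]
Every $\delta_i$ kills $\rho_n$. So, modulo any term of the lower central series, $\rho_n$ is a product of powers of basic commutators that involve all the generators. Those of weight $n$ determine a multilinear Lie polynomial $K_n$ over $GF(p)$.

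Let $\cL=\cH\oplus\cT$ be a $\mathbb Z_2$-graded Lie algebra with even part $\cH$ and odd part $\cT$. We call $\cL$ \emph{admissible} if $K_p$ and $K_{2p-1}$ vanish on $\cT$.

\begin{lemma}\label{Lm:Group}
Let $G$ be as in Theorem \ref{Th:Groups}, and let $\cL(G)=\bigoplus_j\gamma_j(G)/\gamma_{j+1}(G)$. Then $\cL(G)$ is a Lie algebra over $GF(p)$, and $\cL(G)\otimes\F$, graded by the parity of $j$, is admissible.
\end{lemma}

\begin{proof}
The generators of $G$ have order dividing $p$, and $\sigma$ acts as $(-1)^j$ in degree $j$. If $g\in\gamma_j(G)$ with $j$ odd, then $g^{-1}g^\sigma$ is inverted and is congruent to $g^{-2}$ modulo $\gamma_{j+1}(G)$. Hence every homogeneous element of odd degree has an inverted representative. Now $\rho_n$ is a product of $p$th powers of palindromes, and a palindrome in inverted elements is inverted. So $\rho_n$ vanishes on inverted elements, and $K_n$ vanishes on odd elements.
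\end{proof}

Part (i) of the next lemma is the expected Engel identity; compare \cite[\S4]{GSZ}. Part (ii) comes from a relator of the same degree as Wall's relator for groups of exponent $p$; see \cite{VL}.

\begin{lemma}\label{Lm:Identities}
Let $\cL$ be admissible and $z,u,v\in\cT$.
\begin{enumerate}
\item[(i)] $Z^{p-1}v=0$. In particular, $Z^p=0$.
\item[(ii)] $\ad(Zu)^{p-1}Zv$ is a linear combination of Lie monomials with $p$ factors $Z^{i_1}u$, \dots, $Z^{i_{p-1}}u$, $Z^{i_p}v$, in each of which some exponent is $0$ and some exponent is at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be elements of an associative algebra such that all their products with a repeated factor vanish. The substitution $x_i\mapsto1+\xi_i$ sends $\rho_n$ to $1+K_n(\xi_1,\dots,\xi_n)$. If the multihomogeneous components of $k^p-1$ annihilate each other, then, by inclusion and exclusion, $K_n(\xi_1,\dots,\xi_n)$ is the component of $k^p$ that involves every $\xi_i$.

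For $n=p$ we have $k^p-1=(k-1)^p$, so $K_p=2\sum_\pi\xi_{\pi(1)}\cdots\xi_{\pi(p)}$. Hence $K_p(z,\dots,z,v)=-2Z^{p-1}v$, which proves (i).

Let $n=2p-1$. Let $\cA$ be the free associative algebra on $s_1,\dots,s_p$ modulo the words with a repeated letter. Adjoin a central variable $t$ and central elements $\epsilon_1,\dots,\epsilon_{p-1}$ of square zero, and let $\partial=d/dt$. For the $\xi_i$ we take the operators
\[
\epsilon_1\partial,\ \dots,\ \epsilon_{p-1}\partial,\ s_1t,\ \dots,\ s_pt.
\]
The product $\prod_i(1+\epsilon_i\partial)$ is the translation by $\epsilon=\sum_i\epsilon_i$. Therefore $k^p$ is multiplication by
\[
\Phi(t,\epsilon)=f(t+\epsilon)f(t+3\epsilon)\cdots f(t+(2p-1)\epsilon),
\]
where $f(t)=(1+s_1t)\cdots(1+s_pt)(1+s_pt)\cdots(1+s_1t)$.

Regard $\epsilon$ as an indeterminate for the moment. Since $f(-t)=f(t)^{-1}$, we have $\Phi(0,\epsilon)=1$. Also, $\Phi(t+2\epsilon,\epsilon)$ is conjugate to $\Phi(t,\epsilon)$. Thus $\Phi(j\epsilon,\epsilon)=1$ for all $j\in GF(p)$, and $t^p-\epsilon^{p-1}t$ divides $\Phi-1$. The part of $\Phi$ of degree $d$ in the $s_j$ is homogeneous of degree $d$ in $t,\epsilon$, and $\Phi(t,0)=f(t)^p$. It follows that
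\[
\Phi=1+2(t^p-\epsilon^{p-1}t)\sum_\pi s_{\pi(1)}\cdots s_{\pi(p)}.
\]
Taking the coefficient of $\epsilon_1\cdots\epsilon_{p-1}$, we obtain
\begin{equation}\label{Eq:Model}
K_{2p-1}(\partial,\dots,\partial,s_1t,\dots,s_pt)=2t\sum_\pi s_{\pi(1)}\cdots s_{\pi(p)}.
\end{equation}
This is multilinear in the $s_j$, so it holds for elements $s_j$ of any associative algebra.

In the free Lie algebra on $z,u,v$, consider $ZK_{2p-1}(z,\dots,z,u,\dots,u,v)$, with $p-1$ arguments $z$ and $p-1$ arguments $u$. It is a combination of monomials in $Z^{i_1}u,\dots,Z^{i_{p-1}}u,Z^{i_p}v$ with $i_1+\dots+i_p=p$. The monomials whose exponents all equal $1$ add up to $\mu\ad(Zu)^{p-1}Zv$ for some scalar $\mu$. The others are as in (ii), and they vanish when $z=\partial$, $u=st$, $v=s't$. So \eqref{Eq:Model} gives $\mu=-2\ne0$, and (ii) follows.
\end{proof}

\begin{remark}
The Engel identity alone does not imply local nilpotency. Let $\cS$ be free on $s_1,s_2$, and grade $\F\partial+\cS\otimes\F[t]/(t^p)$ so that $\cS$ is even and $t$, $\partial$ are odd. Then $K_p$ vanishes on the odd part. For $p-1$ or more arguments $\partial$ this is clear, and for fewer it follows from the divisibility of $\Phi-1$, which holds with any odd powers of $t$ in $f$. Yet the subalgebra generated by $\partial$, $s_1t$, $s_2t$ contains $\cS$.
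\end{remark}

\section{From associated operations to sandwiches}\label{Sc:Sandwich}

The aim of this section is the following result.

\begin{proposition}\label{Pr:Sandwich}
A nonzero admissible algebra $\cL$ with $\cH=[\cT,\cT]$ has a nonzero sandwich in $\cH\cup\cT$.
\end{proposition}

Throughout the section, let $\cL$ be a counterexample. We first show that $\cH\cup\cT$ contains no nonzero Jordan element. The graded structure used for this goes back to Allison \cite{Al} and Benkart \cite{Be}.

Suppose that $0\ne c\in\cH\cup\cT$ is a Jordan element, and let $\cJ=J(\cL,c)$. If $a\in\cJ$ is even or odd and $\JU_a=0$, then $a=0$. Put
\[
\cF_{-2}=\cL,\quad \cF_{-1}=\ker C^2,\quad \cF_0=\ker C+C\cL,\quad \cF_1=C(\ker C^2),\quad \cF_2=C^2\cL,\quad\cF_3=0.
\]
This is the weight filtration of $C$, in which a Jordan chain of length $n$ has weights $1-n,3-n,\dots,n-1$. Weight filtrations are preserved by maps that commute with the nilpotent operators. Since $p\ge5$, they are compatible with tensor products of two chains of length at most $3$. Hence $[\cF_i,\cF_j]\subseteq\cF_{i+j}$.

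Let $\Lambda=\Lambda_{-2}\oplus\dots\oplus\Lambda_2$ be the associated graded algebra, so that $\Lambda_{-2}=\cJ$. The operator $C$ induces a derivation of degree $2$, and $C^i:\Lambda_{-i}\to\Lambda_i$ is bijective for $i=1,2$. We adjoin this derivation to $\Lambda$ as a new element of degree $2$, again called $c$. The multihomogeneous components of Lemma \ref{Lm:Identities}(i) pass to $\Lambda+\F c$, so that identity holds there. For $a\in\cJ$ let $d_a=[a,c]$. Expanding $C^3[a,b]=0$ for the last formula, we find
\begin{equation}\label{Eq:D}
D_ab=2a\circ b,\qquad D_ac=C^2a,\qquad D_aC^2b=-2C^2(a\circ b)\qquad(a,b\in\cJ).
\end{equation}

\begin{lemma}\label{Lm:Odd}
There is no nonzero Jordan element in $\cT$.
\end{lemma}

\begin{proof}
Suppose that $c$ is odd. The image of $\cT$ in $\cJ$ is then a subalgebra. For $a$ in this subalgebra put $z=a+c$ and $e_j=2a^{j+1}+C^2a^j$. By \eqref{Eq:D},
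\[
Za=-d_a,\qquad Zd_{a^j}=-e_j,\qquad Ze_j=-4d_{a^{j+1}}+[d_{a^j},d_a],
\]
and $[d_{a^j},d_a]$ commutes with $a$ and $c$. Hence $0=Z^{p-1}a=4^{r-1}e_r$, so $a^{r+1}=0$.

If $C^2\cT\ne0$, then Lemma \ref{Lm:Nil} and \eqref{Eq:Top} yield a nonzero odd Jordan element $C^2a$ with $\ad(C^2a)^2\cT=0$. We may therefore assume that $C^2\cT=0$. Now $\cJ$ is even and its products are odd, so they vanish. Thus $\JU_a=0$ for every $a$. It follows that $\cJ=0$ and that $c$ is a sandwich, a contradiction.
\end{proof}

So $c$ is even, and $C^2\cT=0$ by \eqref{Eq:Top} and Lemma \ref{Lm:Odd}. In particular, $\cJ$ is even and nondegenerate. We replace $\Lambda$ by the subalgebra obtained by keeping in each $\Lambda_i$ only the part of parity $i$. Then $\Lambda_{-1}=\cT/(\cT\cap\ker C)$, and this is nonzero because $c$ is not central. For $a\in\cJ$ and $x\in\Lambda_{-1}$ write $ax=[a,Cx]$. The Leibniz rule gives, for $x,y\in\Lambda_{-1}$,
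\begin{equation}\label{Eq:Module}
D_ax=ax,\qquad D_aCx=-C(ax),\qquad a(ax)=a^2x,\qquad \JU_a[x,y]=[ax,ay].
\end{equation}

\begin{lemma}\label{Lm:Fourth}
If $x\in\Lambda_{-1}$ and $X^4\Lambda_2=0$, then $x=0$.
\end{lemma}

\begin{proof}
Suppose first that $X^3\Lambda=0$. Conjugation by $e^{\lambda C}$ gives $\ad(Cx)^3\Lambda=0$. If $t\in\cT$ represents $x$, then $\ad(Ct)^3$ maps $\cH$ into $\cT\cap\cF_2=0$ and $\cT$ into $\cF_3=0$. By Lemma \ref{Lm:Odd}, $Ct=0$, so $x=0$.

In general, this special case and Proposition \ref{Pr:Kostrikin}(i) show that $X^3\Lambda_2=0$. It remains to prove that $e=X^3v$ vanishes for $v\in\Lambda_1$. For $b\in\Lambda_2$ we have
\begin{align*}
0&=X^4[b,v]=4[Xb,e]+6[X^2b,X^2v],\\
0&=X^3[Xb,v]=[Xb,e]+3[X^2b,X^2v].
\end{align*}
Hence $EBx=0$. Since $e=[x,X^2v]$, we get $E^2B^2e=4[EBx,EBX^2v]=0$. This says that all squares vanish in $J(\Lambda,e)$, so every $E^2b$ is a sandwich of $\Lambda$. But $\cJ$ is nondegenerate, so $\Lambda_{-2}$ contains no nonzero sandwich of $\Lambda$. Therefore $E^2\Lambda=0$, and $e=0$ for the same reason.
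\end{proof}

Given $y\in\Lambda_{-1}$, put $c_i=Y^ic$, $s=c_2$ and $q=c_4$. Then $c_1=-Cy$ and $c_3=-Sy$. Applying $Y$, $Y^3$, $Y^4$ and $Y^5$ to $[c,c_1]=0$ gives, in turn,
\begin{equation}\label{Eq:Serre}
[c,s]=0,\qquad 2[c_1,c_3]=d_q,\qquad 2S^2y=3qy,\qquad 5Sq=0.
\end{equation}
In particular, $S$ commutes with $C$ and is a derivation of $\cJ$. For $a\in\cJ$ we have $Ya=0$, and so
\begin{align}
Sa&=Y^2[c,a]=[y,ay],\label{Eq:S}\\
Y^4C^2a&=[q,[c,a]]+4[[c_3,c_1],a]+6S^2a=6S^2a-2q\circ a.\label{Eq:Phi}
\end{align}

\begin{lemma}\label{Lm:Five}
The element $c$ can be chosen so that $Sq=0$ for every $y\in\Lambda_{-1}$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Serre} we may assume that $p=5$.

Suppose first that $\cJ$ is associative. For $a,b\in\cJ$, the derivation $I=[D_a,D_b]$ kills $\Lambda_{\pm2}$ and $c$. On $\Lambda_{-1}$ it acts as $ab-ba$, and it commutes with the action of $\cJ$. The same holds for $a^2b-ba^2=2aI$. Commuting this operator with $b$ gives $I^2\Lambda_{-1}=0$. So for $x=Iy$ the operator $24X^4=(\ad I)^4(Y^4)$ vanishes on $\Lambda_2$, and $x=0$ by Lemma \ref{Lm:Fourth}. Thus $a(by)=(a\circ b)y$.

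Let $S_{x,y}$ be the symmetric bilinear expression in $x,y\in\Lambda_{-1}$ with $S_{y,y}=\ad(Y^2c)$. Applying $D_aD_b=2D_{a\circ b}$ to $[x,y]\in\cJ$ yields $[ax,by]+[bx,ay]=[abx,y]+[x,aby]$. By \eqref{Eq:S}, $2S_{x,y}b=[x,by]-[bx,y]$. Applying $D_a$ to this, we get
\begin{equation}\label{Eq:Linear}
S_{ax,y}b=a\circ S_{x,y}b.
\end{equation}
With $n=[y,x]$ we have $\ad[y,Cx]=-S_{x,y}-\frac12D_n$ and $Sx=Y^2Cx-2ny$, whence $S_{x,y}y=Sx+\frac32ny$. The derivation $\Delta=S_{ay,y}$ therefore satisfies $\Delta y=aSy+\frac52(Sa)y=aSy$. As $\Delta$ and $S$ kill $c$, we have $[\Delta,S]=2S_{aSy,y}$ and $0=[S,S]=2S_{Sy,y}$. By \eqref{Eq:Linear}, $[\Delta,S]$ vanishes on $\cJ$. But \eqref{Eq:Linear} also gives $[\Delta,S]a=-(Sa)^2$. Since $\cJ$ is associative and nondegenerate, $S\cJ=0$.

Now suppose that $Sq\ne0$ for some $y$. It suffices to find another $c$ for which $\cJ$ is associative. The map
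\[
\psi(b,v)=\sum_{i=1}^4\frac{[Y^ib,Y^{5-i}v]}{i!\,(5-i)!}
\]
is a $2$-cocycle of $\Lambda+\F c$, namely the usual obstruction to exponentiating $Y$. It has degree $-5$, so it vanishes if an argument lies in $\Lambda_0$. The cocycle identity then shows that $\psi:(\Lambda_2+\F c)\times\Lambda_1\to\cJ$ is $\Lambda_0$-equivariant. Its values span an ideal $\cN$ of $\cJ$, and $\cN\ne0$ because $24\psi(c,c_1)=Sq$.

Fix $g\in\cJ$. Identify $\Lambda_1$ with $\Lambda_{-1}$ by $C$, and $\Lambda_2+\F c$ with the unital hull of $\cJ$ by $C^2$ and $1\mapsto-2c$. By \eqref{Eq:D} and \eqref{Eq:Module}, equivariance under $D_{g^j}$ reads
\[
2\JR_{g^j}\psi(b,v)+\psi(2\JR_{g^j}b,v)+\psi(b,g^jv)=0.
\]
If we write formally $2\JR_g=\lambda_1+\lambda_2$ and $\JU_g=\lambda_1\lambda_2$, then $2\JR_{g^j}=\lambda_1^j+\lambda_2^j$ by Macdonald's theorem. Use $\lambda_3,\lambda_4$ in the same way on the first argument, and let $\lambda_5$ act as $g$ on the second. Then the ring $\F[\lambda_1+\lambda_2,\lambda_1\lambda_2,\lambda_3+\lambda_4,\lambda_3\lambda_4,\lambda_5]$ acts on bilinear maps, and all power sums $\lambda_1^j+\dots+\lambda_5^j$, $j\ge1$, annihilate $\psi$. At a common zero of the power sums each nonzero coordinate occurs a multiple of $5$ times, so all five coordinates are equal. By the Nullstellensatz, a fixed power of $(\lambda_1-\lambda_2)^2$ annihilates $\psi$. Thus $(\JR_g^2-\JU_g)^l\cN=0$, with $l$ independent of $g$.

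The ideal $\cN$ is nondegenerate, so Proposition \ref{Pr:Zelmanov} applies to it. After scalar extension, a central simple algebra as in that proposition either has dimension $1$ or has an idempotent $g$ with a nonzero Peirce $\frac12$-space. On that space $\JR_g^2-\JU_g=\frac14$. Hence $\cN$ is a subdirect product of commutative associative domains.

Let $0\ne n\in\cN$. By \eqref{Eq:Top}, $c'=C^2n^3$ is a nonzero even Jordan element of $\cL$, and $J(\cL,c')$ is $\cJ/\ker\JU_{n^3}$ with the squaring map $a\mapsto-2\JU_an^3$. Since $\JU_n\JU_an^3=\JU_{\JU_na}n$, this algebra is a quotient of $\JU_n\cJ\subseteq\cN$ with the product $-2a\circ n\circ b$. It is therefore associative.
\end{proof}

\begin{lemma}\label{Lm:NoNil}
If $x\in\cH\cup\cT$ and $X^{p-1}=0$, then $x=0$.
\end{lemma}

\begin{proof}
Otherwise Proposition \ref{Pr:Kostrikin}(i) yields a nonzero Jordan element $c\in\cH\cup\cT$, which we choose as in Lemma \ref{Lm:Five}. We will show that $\Lambda_{-1}=0$, a contradiction. Let $y\in\Lambda_{-1}$, and put $y_j=q^jy$ and $f_j=CSy_j$ for $j\ge0$.

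By \eqref{Eq:S} we have $[y,y_j]=0$, so $[y_i,y_j]=0$ by \eqref{Eq:Module}. Applying $S^2$ to $[y,y_j]=0$ and using \eqref{Eq:Serre}, we get $[Sy,Sy_j]=0$, and hence $[f_0,f_j]=0$. Next, $[y,f_0]=-Y[c,c_3]=\frac12d_q$. The Jacobi identity now gives
\[
[[y_j,f_0],y]=\tfrac12y_{j+1},\qquad [[y,f_j],f_0]=-\tfrac12f_{j+1}.
\]
For $j\ge1$, the difference $[y_j,f_0]-[y,f_j]=\frac12[d_{q^j},d_q]$ commutes with $\Lambda_{\pm1}$. So $z=y+f_0$ satisfies
\[
Z(y_j-f_j)=-[y_j,f_0]-[y,f_j],\qquad Z^2(y_j-f_j)=y_{j+1}-f_{j+1}.
\]
By Lemma \ref{Lm:Identities}(i), $y_r=0$.

Suppose that $j\ge1$ and $y_{j+1}=0$. Put $g=q^j$ and $x=y_j=GCy$. By \eqref{Eq:Phi}, the operator $\varphi=Y^4C^2$ on $\cJ$ commutes with $\JU_g$ and with $S$. Using \eqref{Eq:Fourth} twice, we obtain for $a\in\cJ$
\[
X^4C^2a=\JU_g\varphi\JU_ga=\JU_{g^2}[y,Y^3C^2a]=[y_{2j},\,g^2Y^3C^2a]=0.
\]
So $y_j=0$ by Lemma \ref{Lm:Fourth}. By downward induction $qy=0$, and hence $S^2y=0$. For $x=Sy$ we then have $24X^4C^2=(\ad S)^4\varphi=0$ on $\cJ$, so $Sy=0$.

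We have shown that $Y^4c=0$ for every $y\in\Lambda_{-1}$. Applying $D_a$ to this identity and using its linearization, we get $Y^4C^2a=0$. Lemma \ref{Lm:Fourth} gives $y=0$.
\end{proof}

Odd elements are only known to satisfy $Z^p=0$, which is just outside the range of Proposition \ref{Pr:Kostrikin}(i). We close this gap with the Lie bracket associated with $z$.

\begin{proof}[Proof of Proposition \ref{Pr:Sandwich}]
Fix $0\ne z\in\cT$, and put $\cP=Z^{p-2}\cH\subseteq\cT$ and $\cS=Z\cP$. By Lemma \ref{Lm:NoNil}, $\cS\ne0$. For $h\in\cH$ and $v\in\cT$,
\begin{equation}\label{Eq:Parts}
0=Z^{p-1}[h,v]=\sum_{j=0}^{p-1}(-1)^j[Z^{p-1-j}h,Z^jv].
\end{equation}

\emph{Step 1: $Z$ is injective on $\cP$.} Let $u=Z^{p-2}h$ with $Zu=0$. Put $d=Z^{p-3}h$, $v=Z^{p-4}h$ and $y=[u,v]$. Then \eqref{Eq:Parts} gives $[u,d]=0$, so $Zy=0$. As $y=Z[u,Z^{p-5}h]$, another use of \eqref{Eq:Parts} gives $[u,y]=0$. Thus
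\[
[Z,V]=D,\quad [Z,D]=U,\quad [U,V]=Y,\quad [Z,U]=[U,D]=[Z,Y]=[U,Y]=0.
\]
Let $\Xi=U+\mu Z$. Since $\Xi^{p-1}\cT=0$ for all $\mu\in\F$, every monomial of degree $p-1$ in $U$ and $Z$ kills $\cT$. Linearizing Lemma \ref{Lm:Identities}(i) gives $\sum_{i=0}^{p-2}\Xi^iV\Xi^{p-2-i}=0$ on $\cT$. After moving $V$ to the left, this becomes
\[
V\Xi^{p-2}=(Y+\mu D)\Xi^{p-3}-\mu^2U\Xi^{p-4}\quad\text{on }\cT.
\]
The coefficients of $\mu^0$ and $\mu^1$ are
\[
VU^{p-2}=YU^{p-3},\qquad -2VU^{p-3}Z=DU^{p-3}-3YU^{p-4}Z.
\]
Multiplying both on the left by $Z$, we get, still on $\cT$,
\[
DU^{p-2}=YU^{p-3}Z,\qquad U^{p-2}=3YU^{p-4}Z^2-3DU^{p-3}Z.
\]
For $g\in\cH$, apply the second equation to $Ug$ and the first to $Zg$. This gives $U^{p-1}g=3(YU^{p-3}Z-DU^{p-2})Zg=0$. Hence $U^{p-1}=0$, and $u=0$ by Lemma \ref{Lm:NoNil}.

\emph{Step 2: the associated Lie algebra.} Put $\cH_j=\cH\cap\ker Z^{2j+1}$ and $\cT_j=\cT\cap\ker Z^{2j}$. Then $\cS$ is an ideal of the algebra $\cH_0$. (By Step 1, it is isomorphic to $\cP$ with the operation $[[z,u],v]$.) Since $Z^2\cP=0$, Lemma \ref{Lm:Identities}(ii) shows that $X^{p-1}\cS=0$ for all $x\in\cS$. By Proposition \ref{Pr:Kostrikin}(ii), $X^2\cS=0$ for some nonzero $x\in\cS$. Then $x$ is a Jordan element of $\cH_0$, and by \eqref{Eq:Top} all elements of $X^2\cH_0$ are sandwiches of $\cH_0$. Taking one of these, or $x$ itself if $X^2\cH_0=0$, we find $0\ne w\in\cS$ with $W^2\cH_0=0$.

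\emph{Step 3: $W^{p-1}=0$.} Write $w=Zu$ and $u=Z^{p-2}h$. For $v\in\cT_1$, \eqref{Eq:Parts} gives
\begin{equation}\label{Eq:W}
Wv=UZv=Z^{p-2}[h,Zv]\in\cP.
\end{equation}
Taking $v=u$ shows that $[u,w]=0$. Thus $W=[Z,U]$ commutes with $Z$ and $U$.

We prove by induction that $W^{j+1}\cT_j=0$ and $W^{j+2}\cH_j=0$ for $0\le j\le r$. This holds for $j=0$, so let $j\ge1$. If $y\in\cT_j$, then $W^jy\in\cT_1$, so $W^{j+1}y\in\cP$ by \eqref{Eq:W}. Moreover $ZW^{j+1}y\in W^{j+1}\cH_{j-1}=0$, and Step 1 gives $W^{j+1}y=0$. If $y\in\cH_j$, put $y'=2jWy-UZy$ and $v=Z^{2j-1}y\in\cT_1$. Then $Z^{2j-1}y'=Wv-UZv=0$, so $y'\in\cH_{j-1}$. Therefore
\[
2jW^{j+2}y=W^{j+1}y'+UW^{j+1}Zy=0.
\]
For $j=r$ we get $W^{r+2}=0$. As $r+2\le p-1$, this contradicts Lemma \ref{Lm:NoNil}.
\end{proof}

\section{Critical algebras}\label{Sc:Critical}

In this section and the next, $\cL=\bigoplus_{n\ge1}\cL_n$ is a graded Lie algebra with finite-dimensional components, and $\cH$ and $\cT$ are the sums of the components of even and odd degree. A \emph{submodule} is a graded $\cH$-invariant subspace.

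We call $\cL$ \emph{critical} if it is infinite-dimensional and each nonzero graded ideal is nonabelian and has finite codimension. In that case $\cL$ is not solvable, and two nonzero graded ideals never commute. Moreover, every graded subalgebra of finite codimension is finitely generated. Indeed, it contains a nonzero graded ideal $\cI$, so its derived algebra contains $[\cI,\cI]$ and has finite codimension.

\begin{lemma}\label{Lm:Quotient}
An infinite-dimensional admissible algebra $\cL$ generated by $\cL_1$ has a critical quotient.
\end{lemma}

\begin{proof}
Graded ideals of finite codimension are finitely generated as ideals. By Zorn's lemma we may therefore assume that all nonzero graded ideals have finite codimension. Suppose that one of them, $\cV$, is abelian. Let $\cN$ be the finite-dimensional quotient of $\cL$ by the centralizer of $\cV$. Then $\cN\ne0$, since $\cL$ has no graded ideal of dimension $1$.

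A nonzero homogeneous central element of $\cN$ acts injectively on $\cV$, because its kernel and image are graded ideals. It is therefore even, by Lemma \ref{Lm:Identities}(i). So the top component of $\cN$ contains a central element $w=[z,u]\ne0$ with $z$ and $u$ odd.

Choose a homogeneous $0\ne y\in\cV$ with $Zy=0$. Then $Z^{p-1}U^{p-1}y=-W^{p-1}y\ne0$, so $y$ is even. The odd element $v=Uy$ satisfies $Zv=Wy$ and $Z^2v=0$, and $Z^2u$ acts trivially on $\cV$. Lemma \ref{Lm:Identities}(ii) gives $W^py=0$, a contradiction.
\end{proof}

The first half of the next proof follows Block's analysis of differentiably simple rings \cite{Bl}. The second half uses the Lie bracket associated with $z$ once more.

\begin{lemma}\label{Lm:Hereditary}
Let $\cL$ be critical and admissible, with $\cT\ne0$. Then $\cT$ is infinite-dimensional. If $\cT'$ is a submodule of finite codimension in $\cT$, then $\cL'=\cH+\cT'$ is critical, and the subalgebra $\cT'+[\cT',\cT']$ is finitely generated and has finite codimension in $\cL$.
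\end{lemma}

\begin{proof}
The first claim holds because $\cT+[\cT,\cT]$ is a nonzero ideal. Likewise $\cT'+[\cT',\cT']$ is a nonzero ideal of $\cL'$, so it suffices to show that $\cL'$ is critical. By induction we may assume that $\cT=\cT'\oplus\F z$ with $z$ homogeneous. Then $\cL'$ is an ideal of $\cL$.

The algebra $\cL'$ is finitely generated and not solvable. If it is not critical, it therefore has a nonzero graded ideal $\cA$ that is maximal among those of infinite codimension. The sets
\[
\cA_j=\{a\in\cL'\mid Z^ia\in\cA\text{ for }0\le i<j\}
\]
are graded ideals of $\cL'$, and $[\cA_i,\cA_j]\subseteq\cA_{i+j}$. As $Z^p=0$, the set $\cA_p$ is an ideal of $\cL$, so $\cA_p=0$. Hence $\cA=\cA_1$ is nilpotent. It follows that $\cS=\cL'/\cA$ is not solvable, and so it is critical.

The image $\cS_j$ of $Z^j\cA_j$ in $\cS$ is a graded ideal, and $\cS_1\ne0$ because $\cA$ is not an ideal of $\cL$. For $a\in\cA_i$ and $b\in\cA_j$ we have
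\[
Z^{i+j}[a,b]\equiv\binom{i+j}{i}[Z^ia,Z^jb]\pmod{\cA}.
\]
Thus $[\cS_i,\cS_j]\subseteq\cS_{i+j}$ when $i+j<p$, and so $\cS_{p-1}\ne0$. By Lemma \ref{Lm:Identities}(i) the ideal $\cS_{p-1}$ is even, so it commutes with the odd part of $\cS$. Its centralizer is zero, and therefore $\cT'\subseteq\cA$.

Consequently $\cS_1$ is the image of $Z\cT'$. For $u,v\in\cT'$, each monomial in Lemma \ref{Lm:Identities}(ii) has a factor in $\cA$. So $\cS_1$ satisfies the identity $X^{p-1}=0$. It is also finitely generated and infinite-dimensional, contrary to Proposition \ref{Pr:Kostrikin}(ii).
\end{proof}

Let $\cM$ be a submodule of $\cT$. Then $\cL^{(0)}=\cH+\cM$ is a subalgebra. Lemma \ref{Lm:Filtration}, with $\cL^{(1)}=\{a\in\cL^{(0)}\mid[a,\cL]\subseteq\cL^{(0)}\}$, gives its Weisfeiler filtration \cite{We}. From now on $\Lambda=\bigoplus_{j\ge-1}\Lambda_j$ denotes the graded algebra of this filtration. Thus $\Lambda_{-1}=\cT/\cM$ is abelian, and no nonzero element of $\Lambda_j$, $j\ge0$, commutes with $\Lambda_{-1}$.

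\begin{lemma}\label{Lm:Weisfeiler}
Let $\cL$ be critical and admissible, and let $\cM$ have infinite codimension in $\cT$. Then $\cM\subseteq\cL^{(1)}$ and $\cL^{(p-2)}=0$. Moreover, some nonzero submodule of $\Lambda_{-1}$ is spanned by Jordan elements of $\Lambda$.
\end{lemma}

\begin{proof}
Since $\Lambda_{-1}$ is odd, induction shows that $\Lambda_j$ has parity $j$. In particular, $\cM\subseteq\cL^{(1)}$. By Lemma \ref{Lm:Identities}(i), $X^{p-1}\Lambda_{p-2}=0$ for all $x\in\Lambda_{-1}$. These operators $X$ commute, so every product of $p-1$ of them kills $\Lambda_{p-2}$, and $\Lambda_{p-2}=0$. Thus $\cL^{(p-2)}=\cL^{(p-1)}$ is a graded ideal of infinite codimension, and it is zero. It follows that $X^{p-1}\Lambda=0$ for all $x\in\Lambda_{-1}$.

Consider the nonzero maps $f$ into $\Lambda_{-1}$ given by Lie polynomials whose variables range over components of $\Lambda$. Choose $f$ such that $\ad(f)^n=0$ identically, with $n$ minimal. Then $n\le p-1$. Suppose that $n\ge4$. Some value $x$ of $f$ has $X^{n-1}\Lambda\ne0$. Applying elements of $\Lambda_{-1}$, which commute with $x$, we see that $X^{n-1}\Lambda_{n-2}\ne0$. By Proposition \ref{Pr:Kostrikin}(i), the map $\ad(f)^{n-1}y$, with a new variable $y\in\Lambda_{n-2}$, contradicts the choice of $f$. So $n\le3$, and the values of $f$ span the required submodule.
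\end{proof}

\section{Proofs of the Main Results}\label{Sc:Proofs}

Polynomials with sandwich values are a device of Zelmanov \cite{Z3}. The convex weights below are modeled on Levi's treatment of the differential ideal generated by a square \cite{Le}.

\begin{theorem}\label{Th:Lie}
An admissible graded algebra $\cL$ generated by $\cL_1$, with $\dim\cL_1<\infty$, is finite-dimensional.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{Lm:Quotient} we may assume that $\cL$ is critical.

\emph{Step 1: a submodule spanned by sandwiches.} The coordinate projections $\cT\times\cT\times\cdots\to\cL$ generate an admissible algebra of maps. By Proposition \ref{Pr:Sandwich}, it has a nonzero even or odd sandwich. As there are infinitely many variables and $\cT$ generates $\cL$, the values of this map are sandwiches of $\cL$. They span a nonzero submodule $\cB$ of $\cH$ or of $\cT$.

By Lemma \ref{Lm:Hereditary} and Proposition \ref{Pr:Kostrikin}(iii), $\cB\cap\cT$ has infinite codimension in $\cT$. A submodule $\cT'$ of finite codimension is a finitely generated module, because $\cH+\cT'$ is a finitely generated algebra. So there is a submodule $\cM\supseteq\cB\cap\cT$ of $\cT$ that is maximal among those of infinite codimension.

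For each submodule $\cT'\supseteq\cM$ of finite codimension, consider the Weisfeiler filtration of $\cH+\cT'$ defined by $\cM$. Let $i(\cT')$ be the largest index of a term containing $\cB$. By Lemmas \ref{Lm:Hereditary} and \ref{Lm:Weisfeiler}, $0\le i(\cT')\le p-3$. Choose $\cT'$ with $i=i(\cT')$ maximal, and replace $\cL$ by $\cH+\cT'$. We will not need generation by $\cL_1$ again. Let $\overline\cB$ be the image of $\cB$ in $\Lambda_i$. By the maximality of $\cM$ and of $i$, every nonzero submodule $\cV$ of $\Lambda_{-1}$ has finite codimension and satisfies
\begin{equation}\label{Eq:Transitive}
(\ad\cV)^{i+1}\,\overline\cB\ne0.
\end{equation}

\emph{Step 2: generators.} Let $\cV_0\subseteq\Lambda_{-1}$ be the submodule given by Lemma \ref{Lm:Weisfeiler}. Let $\Theta$ be the set of elements
\[
\theta=X_1\cdots X_ib\in\cL,
\]
where $b\in\cB$ is a sandwich and $x_1,\dots,x_i\in\cT$ represent Jordan elements of $\Lambda$ lying in $\cV_0$. The image of $\Theta$ in $\Lambda_0$ spans the submodule $(\ad\cV_0)^i\,\overline\cB$. If $\cV$ is a nonzero submodule of $\Lambda_{-1}$, then so is $[\Theta,\cV]$, by \eqref{Eq:Transitive} applied to $\cV\cap\cV_0$. Hence $\cM$ and the elements
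\begin{equation}\label{Eq:Seven}
[\theta_1,[\theta_2,\dots,[\theta_7,t]\dots]]\qquad(\theta_j\in\Theta,\ t\in\cT)
\end{equation}
span a submodule of finite codimension in $\cT$. By Lemma \ref{Lm:Hereditary}, they generate a graded subalgebra $\cI$ of finite codimension in $\cL$, and finitely many of them suffice. Fix such a finite generating set.

\emph{Step 3: letters and weights.} For each $\theta=X_1\cdots X_ib$ occurring in these generators and each $\alpha\in\{0,\dots,p-1\}^i$, put
\[
b_\alpha=\frac{X_1^{\alpha_1}\cdots X_i^{\alpha_i}b}{\alpha_1!\cdots\alpha_i!},\qquad
\omega_\alpha=i-\sum_j\alpha_j,\qquad
\kappa_\alpha=1+4\omega_\alpha+p^{-3}\sum_j\alpha_j^2 .
\]
The following finitely many elements are our \emph{letters}. Each has three weights $\eta$, $\tau$, $\kappa$.
\[
\begin{array}{l|ccc}
\text{letter}&\eta&\tau&\kappa\\ \hline
b_\alpha\text{ with all }\alpha_j\le2&1&\omega_\alpha&\kappa_\alpha\\
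b_\alpha\text{ with some }\alpha_j\ge3&-1&\omega_\alpha+1&\kappa_\alpha\\
\text{the generators of $\cI$ taken from }\cM&-1&1&2\\
\text{the $t$ used in \eqref{Eq:Seven}, and finitely many generators of }\cL&-1&-1&-6
\end{array}
\]
We extend the weights additively to formal Lie monomials in the letters. From the table,
\begin{equation}\label{Eq:Weights}
\kappa\le2\eta+4\tau.
\end{equation}
Every letter lies in $\cL^{(\tau)}$. For the second row this is trivial if $\omega_\alpha\le-2$. Otherwise it holds because the operators $X_j$ commute on $\Lambda$ and have cube zero there. So every monomial lies in $\cL^{(\tau)}$, and monomials with $\tau\ge p-2$ vanish.

\emph{Step 4: the degeneration.} For $s\in p^{-3}\mathbb Z$, let $\cL^{[s]}$ be the span of the monomials with $\kappa\ge s$. This is a Lie filtration with union $\cL$. Its intersection is zero, since a monomial with large $\kappa$ is long and so involves only components $\cL_n$ with large $n$. The associated graded algebra $\Gamma$ is therefore infinite-dimensional. It is generated by the letters, each taken in degree $\kappa$.

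We claim that the letters with $\eta=1$ are sandwiches of $\Gamma$. Over $\F[\lambda_1,\dots,\lambda_i]/(\lambda_1^p,\dots,\lambda_i^p)$, the truncated exponentials $e^{\lambda_jX_j}$ are automorphisms, so $\sum_\alpha\lambda^\alpha b_\alpha$ is a sandwich. If all $\alpha_j\le2$, then $\lambda^{2\alpha}\ne0$ because $p\ge5$. The coefficient of $\lambda^{2\alpha}$ gives
\[
B_\alpha^2=-\sum_{\beta+\gamma=2\alpha,\ \beta\ne\gamma}B_\beta B_\gamma.
\]
By strict convexity, $\kappa_\beta+\kappa_\gamma>2\kappa_\alpha$ in every term. This proves the claim.

Each $\theta$ used is a letter $b_{(1,\dots,1)}$, with $\kappa\ge1$. So the chosen generators of $\cI$ lie in $\cL^{[1]}$. For a positive integer $s$, the space $\cL^{[s]}$ therefore contains the $s$th term of the lower central series of $\cI$, which is graded and of finite codimension in $\cL$. It follows that
\begin{equation}\label{Eq:Long}
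\text{for every $s$, all sufficiently long monomials with $\kappa<s$ vanish in $\Gamma$.}
\end{equation}

\emph{Step 5: $\Gamma$ is finite-dimensional.} By \eqref{Eq:Long}, some term $\Gamma^n$ of the lower central series of $\Gamma$ is spanned by nonzero monomials with $\kappa>4p$. These have $\tau<p$, so $\eta>0$ by \eqref{Eq:Weights}. Lemma \ref{Lm:Majority} gives $\Gamma^n\subseteq\Sigma(\Gamma)$. Thus $\Gamma^n$ is locally nilpotent.

Every monomial acts locally nilpotently on $\Gamma$. If $\kappa\le0$, this follows from \eqref{Eq:Long}. If $\kappa>0$, then $\tau>0$ or $\eta>0$. In the first case it follows from the vanishing of monomials with large $\tau$. In the second case the monomial lies in the locally nilpotent algebra $\Sigma(\Gamma)$, and a power of its adjoint operator maps $\Gamma$ into $\Gamma^n\subseteq\Sigma(\Gamma)$.

Now $\Gamma^n/[\Gamma^n,\Gamma^n]$ is a finitely generated module over $\Gamma/\Gamma^n$, and the latter has a finite basis of monomials. By the Poincar\'e--Birkhoff--Witt theorem the module is finite-dimensional. As $\Gamma^n$ is positively graded by $\kappa$, it is a finitely generated algebra, and so it is finite-dimensional. Hence $\Gamma$ is finite-dimensional, a contradiction.
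\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Groups}]
The free admissible algebra on $m$ odd generators is graded, with the generators in degree $1$. By Theorem \ref{Th:Lie} it has finite dimension $d=d(m,p)$. By Lemma \ref{Lm:Group} it maps onto $\cL(G)\otimes\F$, so $|G|\le p^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Let $Q$ be a finite Bruck loop of exponent $p$ generated by $x_1,\dots,x_m$, and let $G$ and $\sigma$ be as in \S1.1. By \eqref{Eq:Bruck}, all inverted elements have order dividing $p$, and the set of $x$ with $L_x\in\langle L_{x_1},\dots,L_{x_m}\rangle$ is a subloop. Hence the $L_{x_j}$ generate $G$. For $p\ge5$, Theorem \ref{Th:Groups} bounds $|G|$, and $|Q|\le|G|$.

Let $p=3$. The element $L_xL_y^{-1}$ is conjugate to an inverted element, so its cube is $1$. Then $L_{xy}^2=L_xL_y^{-1}L_x=L_yL_x^{-1}L_y=L_{yx}^2$, and $Q$ is a commutative Moufang loop. The free commutative Moufang loop of exponent $3$ on $m$ generators is finite \cite[Ch.~VIII]{Bruck}.
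\end{proof}

\section{Automorphic loops and involutory quandles}\label{Sc:Cons}

Greer \cite{Greer} introduced the variety of $\Gamma$-loops, which contains the commutative automorphic loops. Niebrzydowski and Przytycki \cite{NP} introduced the \emph{Burnside kei} $\bar Q(m,n)$. This is the free involutory quandle on $m$ generators subject to the law $a=\cdots*a*b*a*b$, with $n$ letters on the right, and they asked when it is finite. We can answer the restricted form of their question for odd prime $n$.

\begin{corollary}\label{Cr:Main}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] Every residually finite Bruck loop of exponent $p$ is locally finite.
\item[(ii)] There are only finitely many finite $m$-generated $\Gamma$-loops of exponent $p$. In particular, this holds for commutative automorphic loops.
\item[(iii)] The kei $\bar Q(m,p)$ has a largest finite quotient.
\end{enumerate}
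\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem \ref{Th:Main}.

A $\Gamma$-loop of odd order has the associated Bruck operation $(x^{-1}\backslash(y^2x))^{1/2}$ used in \cite{JKV}. The two operations have the same powers and the same subloops \cite[\S\S4--5]{Greer}, so (ii) follows.

A finite quotient of $\bar Q(m,p)$ is a quasigroup \cite[\S2]{NP}. By the correspondence of Kikkawa and Robinson (see \cite{SV}), its operation is $a*b=b^2a^{-1}$ for some Bruck loop on the same set. The generators of the kei generate the loop, and the defining law applied to $1$ and $x$ gives $x^p=1$. So the finite quotients have bounded order, which implies (iii).
\end{proof}

\begin{remark}
For automorphic loops, commutativity cannot be dropped from (ii); compare \cite{GRV}. Let $A$ be a nilpotent Jordan block of size $n$, and equip $GF(p)\times GF(p)^n$ with the product
\[
(a,x)(b,y)=(a+b,\ x(I+bA)+y(I-aA))
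\]
of \cite[\S5]{JKV}. The calculation there shows that this is an automorphic loop of exponent $p$. Conjugation by $(1,0)$ acts on $GF(p)^n$ as $(I+A)(I-A)^{-1}$, which has a cyclic vector. So the loop is $2$-generated for every $n$.
\end{remark}

\section{Open problems}\label{Sc:Problems}

\begin{problem}
Does Theorem \ref{Th:Main} hold for every odd exponent? Does it hold for exponent $9$?
\end{problem}

\begin{problem}
Find an explicit bound in Theorem \ref{Th:Main}. What is the order of the largest finite $2$-generated Bruck loop of exponent $5$?
\end{problem}

\begin{problem}
Is every finitely generated Bruck loop of exponent $5$ finite?
\end{problem}

\end{document}
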